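\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Unit Norm Tight Frames of Vector Fields on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Only $S^1$, $S^3$, and $S^7$ have a moving orthonormal basis, but Freeman, Hotovy, and Martin showed that every odd-dimensional sphere $S^d$ has a finite family of unit vector fields forming a tight frame at each point. Their families have exponential size. Ballas, Karabatman, Needham, and Shonkwiler recently reduced the number of fields to $2d$. We determine all possible sizes in every dimension. If $d\neq 1,3,7$ is odd and $v(d)$ is the Hurwitz--Radon--Adams number of independent vector fields on $S^d$, then such a frame of size $n$ exists if and only if
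\[ n\geq d+\max\left\{\lceil d/v(d)\rceil,\ 1+\lceil\sqrt{d+1}\,\rceil\right\}. \]
The answer is the same for continuous and for smooth fields. In particular, $2d$ is optimal exactly when $d\equiv 1 \pmod 4$, while $d+O(d/\log d)$ fields suffice when $d+1$ is a power of two. Outside ten dimensions, the same minimum holds for all closed, connected, odd-dimensional manifolds that are stably parallelizable but not parallelizable.
\end{abstract}

\section{Introduction}

\subsection{Historical Summary}

By the constructions of Hurwitz and Radon and the theorem of Adams \cite{Adams}, the largest number of pointwise independent continuous vector fields on $S^d$ is
\begin{equation}\label{eq:v}
v(d)=8a+2^b-1,\qquad\text{where } d+1=2^{4a+b}\cdot(\text{odd}),\quad 0\leq b\leq 3.
\end{equation}
Thus a moving orthonormal basis exists only for $d=1,3,7$. Frame theory offers a substitute that keeps both the unit lengths and the reconstruction formula, at the cost of using more than $d$ vectors. A \emph{moving funtf} (finite unit norm tight frame) of size $n$ on a Riemannian $d$-manifold $M$ is a family of unit vector fields $X_1,\ldots,X_n$ such that
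\begin{equation}\label{eq:funtf}
w=\frac dn\sum_{i=1}^n\langle w,X_i(x)\rangle X_i(x)\qquad\text{for all } x\in M,\ w\in T_xM.
\end{equation}
After rescaling by $\sqrt{d/n}$, such a family is also called an \emph{equal norm Parseval frame field}. Even-dimensional spheres have no unit vector field at all. Freeman, Hotovy, and Martin \cite{FHM} proved that every odd-dimensional sphere has a moving funtf, which leaves the following analogue of the vector field problem.

\begin{question}\label{q:1}
Let $d$ be odd. What is the minimum size $N(d)$ of a moving funtf on $S^d$? More generally, which sizes occur?
\end{question}

For $d=1,3,7$ every size $n\geq d$ occurs, since this is so in the vector space $\R^d$. In the other odd dimensions, existence was known for
\begin{itemize}
\item $n=d\cdot 2^{(d-1)/2}$, by the explicit construction of \cite{FHM}, and
\item $n=2d$ and all $n\geq 2d+2$, with continuous fields, by the obstruction theory of Ballas, Karabatman, Needham, and Shonkwiler \cite[Theorem 1.1 and Corollary 1.3]{BKNS}.
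\end{itemize}
The results of \cite{BKNS} apply to all orientable rank $d$ bundles over closed orientable $d$-manifolds, and $2d$ is the threshold at which the primary obstruction becomes the only one. They do not decide whether spheres admit smaller frames.

\subsection{The Equal Norm Constraint}

Tightness alone costs just one extra field: the tangential components of the $d+1$ coordinate vectors of $\R^{d+1}$ form a tight frame at every point of $S^d$ (see \cite{FPWW}). The difficulty of Question \ref{q:1} therefore lies in the lengths. Prescribing them forces small subfamilies to be independent and large subfamilies to span, and each of these properties has topological consequences.

\medskip
\noindent\textbf{Example 1.} In a unit norm tight frame of at most $9$ vectors in $\R^5$, any two vectors are independent. Since $v(5)=1$, a moving funtf on $S^5$ has at least $10$ members.

\medskip
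\noindent\textbf{Example 2.} Since $v(15)=8$, the same reasoning gives only $N(15)\geq 17$. The true value is $20$. The sizes $17$, $18$, and $19$ are excluded because the linear relations among the fields would form a bundle of such small rank that $S^{15}$ would acquire at least $12$ independent vector fields.

\medskip
We show that these are the only two obstructions.

\subsection{Summary of Results}

Section 2 proves the two lower bounds. The upper bound follows the general plan of \cite{BKNS}: first avoid the configurations of vectors that cannot be normalized, and then normalize. Section 3 reviews the normalization, which is due to Barthe \cite{Barthe} and Forster \cite{Forster}. Below size $2d$ the bad configurations have codimension less than $d$, so general position does not suffice. In Section 4 we avoid them by means of a deformed Hurwitz--Radon family (Proposition \ref{prop:adm}). When $n-d$ divides $d$, the resulting configurations may reach the boundary of the region where the normalization is defined. Section 5 extends it smoothly across that boundary (Proposition \ref{prop:balance}). Explicit values and an extension to stably parallelizable manifolds are given in Section 6. The outcome is a complete answer to Question \ref{q:1}.

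\begin{theorem}\label{thm:main}
Let $d\neq 1,3,7$ be odd and let $k\geq 0$. The following are equivalent.
\begin{itemize}
\item[(a)] $S^d$ has a continuous moving funtf of size $d+k$.
\item[(b)] $S^d$ has a smooth moving funtf of size $d+k$.
\item[(c)] $k\,v(d)\geq d$ and $k(k-2)\geq d$.
\end{itemize}
Thus the possible sizes are exactly the integers $n\geq N(d)$, where
\begin{equation}\label{eq:main}
N(d)=d+\max\left\{\left\lceil\frac{d}{v(d)}\right\rceil,\ 1+\left\lceil\sqrt{d+1}\,\right\rceil\right\}.
\end{equation}
\end{theorem}

Throughout we write
\[ n=d+k\qquad\text{and, for } k\geq1,\qquad s=\lceil d/k\rceil, \]
so that $s<n/k\leq s+1$. Condition (c) says that $k\geq 1$ and $s\leq\min\{v(d),k-2\}$. We put $[n]=\{1,\ldots,n\}$, write $I^c$ for the complement of $I\subseteq[n]$, and use $\R^m$ also for the trivial bundle of rank $m$. For standard facts on vector bundles we refer to \cite{Husemoller}.

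\section{Topological Lower Bounds}

Call a $k$-dimensional subspace $L\subseteq\R^n$ \emph{balanced} if every diagonal entry of the orthogonal projection onto $L$ equals $k/n$. The following dictionary is the bundle form of the Naimark dilation \cite{HL,FPWW,BKNS}.

\begin{lemma}\label{lem:naimark}
A closed Riemannian $d$-manifold $M$ has a continuous (smooth) moving funtf of size $n$ if and only if there is a continuous (smooth) rank $k$ subbundle $L\subseteq M\times\R^n$ with balanced fibres and $L^\perp\cong TM$.
\end{lemma}

\begin{proof}
By \eqref{eq:funtf}, the map $w\mapsto\sqrt{d/n}\,(\langle w,X_i\rangle)_i$ embeds $TM$ isometrically in $\R^n$. The projection onto its image has entries $\frac dn\langle X_i,X_j\rangle$, so the orthogonal complement
\begin{equation}\label{eq:relations}
L_x=\Big\{y\in\R^n \ \Big|\ \sum_i y_iX_i(x)=0\Big\}
\end{equation}
is balanced. Conversely, if $L$ is balanced, the projections of the coordinate vectors to $L^\perp$, multiplied by $\sqrt{n/d}$, are unit sections satisfying \eqref{eq:funtf} in $L^\perp$. An isomorphism $L^\perp\cong TM$ can be made smooth by approximation if $L$ is smooth, and isometric by polar decomposition. It then carries these sections to a moving funtf.
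\end{proof}

The first obstruction comes from a familiar trace estimate.

\begin{proposition}\label{prop:first}
In a moving funtf of size $d+k$ with $k\geq1$, any $s$ of the fields are pointwise independent. In particular, on $S^d$ one has $s\leq v(d)$.
\end{proposition}

\begin{proof}
Let $P$ be the projection onto the space \eqref{eq:relations}, and let $y\in L_x$ be a unit vector supported on $S\subseteq[n]$. The principal submatrix of $P$ indexed by $S$ is positive semidefinite, so its largest eigenvalue is at most its trace. Hence $1=y^TPy\leq |S|\,k/n$, and $|S|\geq n/k>s$.
\end{proof}

The second obstruction uses the fact that bundles over a sphere are given by clutching functions.

\begin{proposition}\label{prop:second}
Let $d\neq1,3,7$ be odd. If $S^d$ has a continuous moving funtf of size $d+k$, then $k\geq 1$ and $s\leq k-2$.
\end{proposition}

\begin{proof}
We have $k\geq1$ because $S^d$ is not parallelizable, and then $s\leq v(d)<d$. Let $L$ be the bundle \eqref{eq:relations}, and let $\R^s\subset\R^{n-1}\subset\R^n$ be the initial coordinate subspaces. Since $L_x$ is balanced, it is not contained in $\R^{n-1}$. Thus $F=L\cap\R^{n-1}$ is a bundle of rank $k-1$, and
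\[ \R^{n-1}/F\cong\R^n/L\cong TS^d. \]
By Proposition \ref{prop:first}, $F\cap\R^s=0$. The bundle $E=\R^{n-1}/(F\oplus\R^s)$ therefore has rank $d-s$ and satisfies
\begin{equation}\label{eq:split}
E\oplus\R^s\cong TS^d\qquad\text{and}\qquad E\oplus F\cong\R^{d-s+k-1}.
\end{equation}

Suppose that $s\geq k-1$. Let $g:S^{d-1}\to SO(d-s)$ and $f:S^{d-1}\to SO(k-1)$ be clutching functions for $E$ and $F$. By \eqref{eq:split}, the map $g\oplus f=(g\oplus I_{k-1})(I_{d-s}\oplus f)$ is null-homotopic. Hence $g\oplus I_{k-1}$ is homotopic to $I_{d-s}\oplus f^{-1}$, where the inverse is taken pointwise. It follows that the clutching function $g\oplus I_s$ of $TS^d$ is homotopic to
\[ I_{d-s}\oplus f^{-1}\oplus I_{s-k+1}. \]
So $S^d$ has $d-k+1$ independent vector fields, and we obtain
\begin{equation}\label{eq:two}
d-k+1\leq v(d)\qquad\text{and}\qquad k-1\leq s\leq v(d).
\end{equation}
Adding these gives $d\leq 2v(d)$.

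Let $2^e$ be the largest power of two dividing $d+1$. If $e\geq5$, then \eqref{eq:v} gives $2v(d)\leq 4e+2<2^e-1\leq d$. For $e=1,2,3,4$ we have $2v(d)=2,6,14,16$, which leaves only $d=1,3,7,15$. Finally, if $d=15$, then $k-1\leq\lceil 15/k\rceil$ forces $k\leq4$, so $d-k+1\geq12>8=v(15)$. This contradicts \eqref{eq:two}.
\end{proof}

These two propositions prove (a)$\Rightarrow$(c) in Theorem \ref{thm:main}. As (b)$\Rightarrow$(a) is trivial, it remains to prove (c)$\Rightarrow$(b).

\section{Previous Constructions of Balanced Subspaces}

Balanced subspaces can be produced by rescaling the columns of a matrix \cite{Barthe,Forster}. We recall the argument, since Section 5 uses the function on which it is based.

Let $V$ be a real $k\times n$ matrix of rank $k$, where in this section $1\leq k<n$ are arbitrary. For $I\subseteq[n]$, let $V_I$ be the submatrix of columns indexed by $I$, and let $\rk(I)$ be its rank. Call $V$ \emph{stable} if
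\begin{equation}\label{eq:stable}
\rk(I)>\frac kn\,|I|\qquad\text{for all }\emptyset\neq I\subsetneq[n].
\end{equation}
This condition is open, and it is unaffected by invertible row operations and by nonzero scalings of columns. Let $\one_I\in\R^n$ be the indicator vector of $I$, let $\one=\one_{[n]}$, and for each $k$-subset $B\subseteq[n]$ put $z_B=\one_B-\frac kn\one\in\one^\perp$. For $t\in\R^n$ define
\begin{equation}\label{eq:psi}
\Psi_V(t)=\sum_{|B|=k}(\det V_B)^2\,e^{\langle t,z_B\rangle}\qquad\text{and}\qquad D_t=\diag(e^{t_1/2},\ldots,e^{t_n/2}).
\end{equation}
The function $\Psi_V$ is positive, convex, and invariant under translation along $\one$.

\begin{lemma}[\cite{Barthe,Forster}]\label{lem:scale}
(a) Suppose that $\Psi_V$ has a critical point $t$. Then the row space $L(V)$ of $VD_t$ is balanced and independent of the choice of $t$, and orthogonal projection maps $\ker V$ isomorphically onto $L(V)^\perp$.

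(b) If $V$ is stable, then $\Psi_V$ has a unique critical point in $\one^\perp$, and its Hessian is positive definite on $\one^\perp$. The map $V\mapsto L(V)$ is smooth on the set of stable matrices.
\end{lemma}

\begin{proof}
(a) For any $t$, let $P$ be the projection onto the row space of $VD_t$. The Cauchy--Binet formula gives
\[ P_{ii}=\frac{\sum_{B\ni i}(\det V_B)^2e^{\langle t,\one_B\rangle}}{\sum_{B}(\det V_B)^2e^{\langle t,\one_B\rangle}}=\frac kn+\frac{\partial}{\partial t_i}\log\Psi_V(t), \]
so critical points give balanced subspaces. If $t$ and $t'$ are both critical, then $\Psi_V$ is constant on the segment between them, so $\langle t-t',z_B\rangle=0$ whenever $\det V_B\neq0$. The maximal minors of $VD_t$ and $VD_{t'}$ are then proportional, and the row spaces agree. Finally, $VD_tV^T$ is positive definite, so $L(V)\cap\ker V=0$.

(b) Let $0\neq t\in\one^\perp$, and reorder the columns so that $t_1\geq\cdots\geq t_n$. Selecting independent columns greedily gives a set $B$ with $\det V_B\neq0$ and $|B\cap[i]|=\rk([i])$ for all $i$. Summation by parts and \eqref{eq:stable} yield
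\[ \langle t,z_B\rangle=\sum_{i=1}^{n-1}(t_i-t_{i+1})\Big(\rk([i])-\frac{ki}{n}\Big)>0. \]
Hence the restriction of $\Psi_V$ to $\one^\perp$ is proper and has positive definite Hessian. Its unique critical point depends smoothly on $V$ by the implicit function theorem.
\end{proof}

\section{Rank Constraints via Hurwitz--Radon Families}

In this section and the next, $d\neq1,3,7$ is odd and $k$ satisfies condition (c) of Theorem \ref{thm:main}. Thus
\begin{equation}\label{eq:standing}
1\leq s\leq\min\{v(d),k-2\}\qquad\text{and}\qquad k\geq5.
\end{equation}
Indeed, $k\leq4$ would give $d\leq k(k-2)\leq8$, so that $d=5$ and $k\,v(d)=k<d$.

In view of Lemmas \ref{lem:naimark} and \ref{lem:scale}, one would like a family of stable matrices on $S^d$ whose kernel bundle is $TS^d$. We construct a family with a slightly weaker property. Call a $k\times n$ matrix \emph{admissible} if
\begin{itemize}
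\item[(i)] any $n-s$ of its columns span $\R^k$, and
\item[(ii)] every nonempty $I\subseteq[n]$ with $\rk(I)\leq k-2$ satisfies $\rk(I)>\frac kn|I|$.
\end{itemize}
Both conditions are lower bounds on ranks, so they are open.

\subsection{Deforming the Hurwitz--Radon Family}

The last assertion of the following lemma is needed only in the extreme case $s=k-2$.

\begin{lemma}\label{lem:HR}
There is a continuous family $H(x)$, $x\in S^d$, of $(s+1)\times(d+1)$ matrices of rank $s+1$ such that $\ker H\oplus\R^s\cong TS^d$ and the first two columns of $H(x)$ never vanish simultaneously.
\end{lemma}

\begin{proof}
Since $s\leq v(d)$, the Hurwitz--Radon theorem (see \cite{Husemoller}) provides matrices $J_0=I,J_1,\ldots,J_s$ of order $d+1$ such that $J_0x,\ldots,J_sx$ are orthonormal for every $x\in S^d$. Let $H^0(x)$ have these vectors as its rows. Its kernel is the orthogonal complement of $J_1x,\ldots,J_sx$ in $T_xS^d$, so $\ker H^0\oplus\R^s\cong TS^d$.

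Write $H^0=(H_1\mid H_2)$, where $H_1$ consists of the first two columns and is regarded as a map to $\R^{2s+2}$. Let $Z\subseteq S^d$ be the closed set where $H_2$ has rank less than $s+1$. Then $H_1\neq0$ on $Z$. For $c\in S^s$ the matrix $J_c=\sum_a c_aJ_a$ is orthogonal, and $x\in Z$ if and only if $J_cx\in\R^2\times\{0\}$ for some $c\in S^s$. Thus $Z$ is the image of the smooth map
\[ S^s\times S^1\to S^d,\qquad (c,y)\mapsto J_c^T(y,0). \]
Since $s+1<2s+1$, the map $H_1/|H_1|:Z\to S^{2s+1}$ misses some point $w$. So $H_1(Z)$ lies in the complement $\Omega$ of the closed ray $\R_{\geq0}\,w$ in $\R^{2s+2}$.

The set $\Omega$ is homeomorphic to $\R^{2s+2}$. By Tietze's theorem, $H_1|_Z$ extends to a continuous map $H_1':S^d\to\Omega$. Put $H=(H_1'\mid H_2)$. The linear homotopy from $H^0$ to $H$ is stationary on $Z$, and off $Z$ the block $H_2$ has full rank. The homotopy therefore has full rank throughout, and $\ker H\cong\ker H^0$.
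\end{proof}

\subsection{An Admissible Family}

\begin{proposition}\label{prop:adm}
There is a smooth family $U(x)$, $x\in S^d$, of admissible $k\times n$ matrices with $\ker U\cong TS^d$.
\end{proposition}

\begin{proof}
Let $m=k-s-1\geq1$, and consider the block diagonal matrix $G(x)=\diag(I_m,H(x))$. It has size $k\times(n-s)$ and rank $k$. We start from $G(x)Q$, where $Q$ is a constant $(n-s)\times n$ matrix, and impose the required conditions in three steps. As $S^d$ is compact, each condition survives the sufficiently small perturbations made in later steps.

\emph{Step 1: condition (ii) for ranks $0$ and $1$.} Let the $i$-th column of $Q$ be $(1,i,i^2,0,\ldots,0)^T$. Every column of $G(x)Q$ has first entry $1$, so none is zero, and parallel columns are equal. If $m\geq2$, the second entries are distinct, so a set of rank one has size $1<n/k$. If $m=1$, the $i$-th column is
\[ \begin{pmatrix}1\\ H_1'(x)\,(i,i^2)^T\end{pmatrix}, \]
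where $H_1'(x)\neq0$ consists of the first two columns of $H(x)$. Three points of a parabola are affinely independent, so no three of these columns are equal. A set of rank one thus has size at most $2$, whereas $n/k>s=k-2\geq3$.

\emph{Step 2: condition (i).} Perturb $Q$ so that all of its maximal minors are nonzero. Any $n-s$ columns of $G(x)Q$ then form the product of $G(x)$ with an invertible matrix, so they span $\R^k$. Moreover $Q$ is surjective, so
\[ \ker(GQ)\cong\ker Q\oplus\ker G\cong\R^s\oplus\ker H\cong TS^d. \]

\emph{Step 3: condition (ii) for ranks $2,\ldots,k-2$.} Approximate $GQ$ by a smooth family $U'$. Let $Y$ be the set of $k\times n$ matrices for which some $I$ has rank $\ell\in\{2,\ldots,k-2\}$ and size $|I|\geq\ell n/k$. For fixed $I$ and $\ell$ these matrices form a submanifold of codimension
\[ (k-\ell)(|I|-\ell)\ \geq\ \frac{\ell(k-\ell)}{k}\,d\ \geq\ \frac{2(k-2)}{k}\,d\ >\ d, \]
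where the last inequality uses $k\geq5$. Consequently the set $\{V-U'(x)\mid V\in Y,\ x\in S^d\}$ has measure zero. Choose a small constant matrix $K$ outside it, and put $U=U'+K$. Then $U(x)\notin Y$ for all $x$, so $U(x)$ is admissible. Since $U$ is uniformly close to $GQ$, their kernel bundles are isomorphic.
\end{proof}

\section{Smooth Balancing of Admissible Families}

\subsection{Critical Sets}

Call $S\subseteq[n]$ \emph{critical} for an admissible matrix if $|S|=n/k$ and $\rk(S^c)<k$. Critical sets can occur only when $k$ divides $d$, and they then have size $s+1$.

\begin{lemma}\label{lem:critical}
Let $V$ be admissible.
\begin{itemize}
\item[(a)] A set $\emptyset\neq I\subsetneq[n]$ satisfies $\rk(I)>\frac kn|I|$ unless $I^c$ is critical. In particular, $V$ is stable if it has no critical set.
\item[(b)] If $S$ is critical, then the columns in $S^c$ span a hyperplane containing none of the columns in $S$, and $\rk(S)\geq2$.
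\item[(c)] $V$ has at most one critical set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequality is clear for $\rk(I)=k$, and it is condition (ii) for $\rk(I)\leq k-2$. If $\rk(I)=k-1$, then (i) gives $|I^c|\geq s+1\geq n/k$. Hence $\frac kn|I|\leq k-1$, with equality only if $I^c$ is critical.

(b) Adding any one column of $S$ to $S^c$ gives $n-s$ columns, which span $\R^k$ by (i). This proves the first claim. The second follows from (ii), since $\frac kn|S|=1$.

(c) Suppose that $S\neq S'$ are critical. Then $|S\cap S'|\leq s$, so by (i) the two hyperplanes from (b) are distinct. Thus $I=(S\cup S')^c$ has rank at most $k-2$ and size at least $(k-2)n/k$, contrary to (ii).
\end{proof}

\subsection{Extension Across the Critical Locus}

Near a matrix with a critical set, the scalings of Lemma \ref{lem:scale} become unbounded. We deal with this by deforming the family so that it is block diagonal near such matrices, and then checking that the balanced subspace is smooth where the off-diagonal blocks are switched on.

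\begin{proposition}\label{prop:balance}
For every smooth family $U(x)$, $x\in S^d$, of admissible matrices, there is a smooth subbundle $L\subseteq S^d\times\R^n$ with balanced fibres and $L^\perp\cong\ker U$.
\end{proposition}

\begin{proof}
If $k$ does not divide $d$, then every $U(x)$ is stable and we take $L_x=L(U(x))$. Assume now that $k$ divides $d$.

\emph{Step 1: the deformation.} For each $S\subseteq[n]$ of size $n/k$, let $\lambda_S(x)\geq0$ be the least eigenvalue of $U_{S^c}(x)U_{S^c}(x)^T$. The compact set $\Sigma_S=\{\lambda_S=0\}$ consists of the points at which $S$ is critical. By Lemma \ref{lem:critical} the sets $\Sigma_S$ are pairwise disjoint, and $\lambda_S$ is a simple eigenvalue on $\Sigma_S$. For small $\varepsilon>0$ the same two statements hold for the neighbourhoods $N_S=\{\lambda_S<3\varepsilon\}$. On $N_S$, both $\lambda_S$ and the orthogonal projection $\Pi$ of $\R^k$ onto its eigenline are then smooth.

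Put $\Pi'=I_k-\Pi$ and list the columns in $S^c$ first. For $x\in N_S$ and $\tau\in\R$ define
\begin{align*}
V^\tau&=\big(\,(\Pi'+\tau^2\Pi)\,U_{S^c}\ \big|\ U_S\,\big),\\
U^\tau&=\big(\,(\Pi'+\tau\Pi)\,U_{S^c}\ \big|\ (\tau\Pi'+\Pi)\,U_S\,\big).
\end{align*}
Locally in $x$, choose a smooth orthonormal basis of $\R^k$ whose last vector spans the image of $\Pi$. Such a change of basis affects neither row spaces nor the function \eqref{eq:psi}. In this basis
\begin{equation}\label{eq:blocks}
U=\begin{pmatrix}A&C\\ b&c\end{pmatrix},\qquad
V^\tau=\begin{pmatrix}A&C\\ \tau^2b&c\end{pmatrix},\qquad
U^\tau=\begin{pmatrix}A&\tau C\\ \tau b&c\end{pmatrix},
\end{equation}
where $b$ and $c$ are rows and $|b|^2=\lambda_S$. For $\tau\neq0$, the matrix $U^\tau$ is obtained from $V^\tau$ by multiplying the columns in $S$ by $\tau$ and dividing the last row by $\tau$.

The admissible matrices with no critical set other than possibly $S$ form an open set, which contains the compact set $U(\Sigma_S)$. Also $\|V^\tau-U\|\leq\sqrt{3\varepsilon}$ for $0\leq\tau\leq1$. After decreasing $\varepsilon$, we may therefore assume that $V^\tau(x)$ lies in this open set for all $x\in N_S$ and $0\leq\tau\leq1$. This has two consequences.
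\begin{itemize}
\item If $0<\tau\leq 1$ and $\lambda_S(x)>0$, then $S$ is not critical for $V^\tau(x)$. So $V^\tau(x)$ is stable, and hence so is $U^\tau(x)$.
\item The set $S$ is critical for $V^0(x)$. By Lemma \ref{lem:critical}(b), $A$ has rank $k-1$ and all entries of $c$ are nonzero. Since
\begin{equation}\label{eq:ratios}
\frac{k-1}{|S^c|}=\frac1{|S|}=\frac kn,
\end{equation}
Lemma \ref{lem:critical}(a) shows that $A$ is a stable $(k-1)\times|S^c|$ matrix. Clearly $c$ is a stable $1\times|S|$ matrix.
\end{itemize}
In particular, $U^\tau(x)$ has rank $k$ for all $x\in N_S$ and $0\leq\tau\leq1$.

Let $\chi:\R\to[0,1]$ be smooth, vanishing exactly on $(-\infty,\varepsilon]$ and equal to $1$ on $[2\varepsilon,\infty)$. Define
\[ \widetilde U(x)=U^{\chi(\lambda_S(x))}(x)\quad\text{for } x\in N_S,\qquad \widetilde U(x)=U(x)\quad\text{elsewhere}. \]
This family is smooth and is homotopic to $U$ through matrices of rank $k$, so $\ker\widetilde U\cong\ker U$. By Lemma \ref{lem:scale}(a), it remains to show that $L_x:=L(\widetilde U(x))$ is defined and smooth near every point $x_0$.

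\emph{Step 2: points where no $\lambda_S$ equals $\varepsilon$.} If $\lambda_S(x_0)>\varepsilon$ for all $S$, then $\widetilde U(x_0)$ is stable and Lemma \ref{lem:scale}(b) applies. If $\lambda_S(x_0)<\varepsilon$ for some $S$, then $\widetilde U=U^0=\diag(A,c)$ near $x_0$. By \eqref{eq:ratios},
\begin{equation}\label{eq:product}
\Psi_{U^0}(t)=\Psi_A(t|_{S^c})\,\Psi_c(t|_S).
\end{equation}
Thus $L_x=L(A)\oplus L(c)$, which is smooth because $A$ and $c$ are stable.

\emph{Step 3: points where $\lambda_S(x_0)=\varepsilon$.} Let $T=\{\one_S,\one_{S^c}\}^\perp$, so that $\R^n=T\oplus\R\one_S\oplus\R\one$. Consider a $k$-subset $B$ with $|B\cap S|=j$. Then $\langle\one_S,z_B\rangle=j-1$, and \eqref{eq:blocks} gives
\[ (\det U^\tau_B)^2=\tau^{2|j-1|}\,w_B(x,\tau),\qquad\text{where}\quad
w_B=\begin{cases}(\det U_B)^2& \text{if } j=0,\\ (\det V^\tau_B)^2&\text{if } j\geq1.\end{cases} \]
Put $W_j=\sum_{|B\cap S|=j}w_B\,e^{\langle t,z_B\rangle}$. For $t\in T$ and $y\in\R$ we obtain
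\[ \Psi_{U^\tau}(t+y\one_S)=W_1+\tau^2R,\qquad R=e^{-y}W_0+e^{y}W_2+\sum_{j\geq3}\tau^{2j-4}e^{(j-1)y}W_j. \]
All of these functions are smooth in $(x,\tau,t,y)$, and $W_1$ does not depend on $y$. Hence for every $\tau$, including $\tau=0$, a solution $(t,y)\in T\times\R$ of
\begin{equation}\label{eq:system}
\nabla_t\,(W_1+\tau^2R)=0,\qquad \partial_yR=0
\end{equation}
gives a critical point $t+y\one_S$ of $\Psi_{U^\tau}$.

We solve \eqref{eq:system} at $(x,\tau)=(x_0,0)$. There $W_1$ is the product \eqref{eq:product}. By Lemma \ref{lem:scale}(b) it has a critical point $t_0\in T$, at which its Hessian on $T$ is block diagonal and positive definite. Next, $W_0>0$, because $\lambda_S(x_0)>0$ means that $U_{S^c}(x_0)$ has rank $k$. Also $W_2>0$. Indeed, by Lemma \ref{lem:critical}(b) the matrix $V^0(x_0)$ has two independent columns in $S$, and these together with the columns in $S^c$ span $\R^k$, so they extend to a basis using columns in $S^c$ only. Therefore $R=e^{-y}W_0+e^yW_2$, evaluated at $t_0$, has a critical point $y_0$, and $\partial_y^2R>0$ there.

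At this solution the Jacobian of \eqref{eq:system} with respect to $(t,y)$ is block triangular with invertible diagonal blocks. The implicit function theorem yields a critical point $\theta(x,\tau)$ of $\Psi_{U^\tau(x)}$ that is smooth for $(x,\tau)$ near $(x_0,0)$. For $x$ near $x_0$, the subspace $L_x$ is therefore defined and equals the row space of
\[ \widetilde U(x)\,D_{\theta(x,\chi(\lambda_S(x)))}. \]
This matrix is smooth in $x$ and has rank $k$, so $L_x$ is smooth.
\end{proof}

Propositions \ref{prop:adm} and \ref{prop:balance} give a smooth bundle $L$ with balanced fibres and $L^\perp\cong TS^d$. By Lemma \ref{lem:naimark}, $S^d$ has a smooth moving funtf of size $n$. This proves (c)$\Rightarrow$(b) and completes the proof of Theorem \ref{thm:main}.

\section{Examples}

\subsection{Spheres}

The first values of \eqref{eq:main} are compared below with the previous upper bound.

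\begin{center}
\begin{tabular}{c|ccccccccccc}
$d$&5&9&11&13&15&17&19&21&23&25&27\\ \hline
$v(d)$&1&1&3&1&8&1&3&1&7&1&3\\
bound of \cite{BKNS}&10&18&22&26&30&34&38&42&46&50&54\\
$N(d)$&10&18&16&26&20&34&26&42&29&50&36
\end{tabular}
\end{center}

The second term of the maximum in \eqref{eq:main} exceeds the first exactly when $k=\lceil d/v(d)\rceil$ satisfies $k(k-2)<d$. In that case $k-2<v(d)$, so $d\leq v(d)(v(d)+1)$. By \eqref{eq:v}, this leaves ten odd dimensions other than $1,3,7$, and each of them does occur.

\begin{corollary}\label{cor:values}
For odd $d\neq1,3,7$ one has $N(d)=d+\lceil d/v(d)\rceil$, with exactly the following exceptions:
\begin{center}
\upshape
\begin{tabular}{c|cccccccccc}
$d$&11&15&23&31&39&47&55&63&127&255\\ \hline
$N(d)$&16&20&29&38&47&55&64&72&140&272
\end{tabular}
\end{center}
In particular, for such $d$ one has $N(d)=2d$ if and only if $d\equiv1\pmod4$, and $N(d)=\lceil4d/3\rceil$ whenever $d\equiv3\pmod8$ and $d\geq19$. Along the sequence $d=2^e-1$, the excess $N(d)-d$ is asymptotic to $d/(2\log_2d)$.
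\end{corollary}

\subsection{Stably Parallelizable Manifolds}

Bredon and Kosinski \cite{BK} proved that a closed, connected, stably parallelizable $d$-manifold is either parallelizable or has exactly $v(d)$ as its maximal number of independent vector fields.

\begin{corollary}\label{cor:pi}
Let $M$ be a closed connected Riemannian manifold of odd dimension $d$ that is stably parallelizable but not parallelizable. Then $M$ has a smooth moving funtf of every size $n\geq N(d)$, and no continuous one of size $n<d+\lceil d/v(d)\rceil$. Outside the ten dimensions of Corollary \ref{cor:values}, the minimum size is therefore $N(d)$.
\end{corollary}

\begin{proof}
The bundle $TM\oplus\R$ is stably trivial and its rank exceeds $d$, so it is trivial. The unit section of the second summand thus defines a smooth map $\nu:M\to S^d$ with $TM\cong\nu^*TS^d$. In particular $d\neq1,3,7$. Pulling back the bundle $L$ of Lemma \ref{lem:naimark} along $\nu$ proves the existence statement. Conversely, a moving funtf of size $d+k$ on $M$ has $k\geq1$, and Proposition \ref{prop:first} together with \cite{BK} gives $\lceil d/k\rceil\leq v(d)$.
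\end{proof}

\noindent\textbf{Remark 1.} The clutching argument of Proposition \ref{prop:second} does not apply to a general $M$, and we do not determine the minimum in Corollary \ref{cor:pi} in the ten exceptional dimensions.

\end{document}
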